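\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title{Moduli of rational curve sections of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

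\begin{document}

\begin{abstract}
We prove that the sections of an arbitrary smooth complex hypersurface $X\subset\PP^n$ of degree $d$ by rational curves of degree $e$ vary maximally in moduli, for all $n$, $d$ and $e$. For lines, this answers questions of Harris--Mazur--Pandharipande and of Starr. We then prove a Torelli theorem valid for every smooth hypersurface: if $d\geq 3n+1$, the moduli of the line sections determine $X$, and a general line is determined by its section up to automorphisms of $X$. A similar statement holds for rational curves of every degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth complex hypersurface of degree $d$. Harris, Mazur and Pandharipande \cite{HMP} asked whether the $k$-plane sections of $X$ have as many moduli as a dimension count allows, that is, whether the map
\[
\phi_k:\GG(k,n)\dashrightarrow \PP H^0(\OO_{\PP^k}(d))/\!\!/SL_{k+1},\qquad [\Lambda]\mapsto[\Lambda\cap X]
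\]
has maximal rank. Patel, Riedl and Tseng \cite{PRT} considered the same problem for sections by rational curves of degree $e$, which are recorded by
\[
\Phi_e:\Mor_e(\PP^1,\PP^n)\dashrightarrow\PP H^0(\OO_{\PP^1}(de)),\qquad \iota\mapsto[\iota^{-1}(X)].
\]
In both problems, the difficulty is that $X$ is not assumed to be general.

For hyperplanes, maximal variation was proved for $d\geq n+3$ in \cite{PRT}, for $d\geq n+1$ by Bricalli and Pirola \cite{BP}, and for $d\geq4$, $n\geq 3$ by Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}. At the opposite end, the case of plane curves was settled by Aluffi and Faber \cite{AF} for lines, and in \cite{PRT} for all $e$. In higher dimensions, Starr \cite{Starr} showed that $\phi_1$ is dominant when $d\leq n$, and \cite{PRT} shows that $\Phi_e$ is generically finite when $d>\frac{n(n-1)}{2e}+n+1$. The dimension count, however, puts the transition from dominance to finiteness at $d=\frac ne+n+1$. Our first result is that the dimension count is always right.

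\begin{theorem}\label{thm:main}
Let $X\subset\PP^n_\CC$ be any smooth hypersurface of degree $d\geq2$, and let $e\geq1$. Then $\Phi_e$ has maximal rank. That is, it is dominant if $e(d-n-1)\leq n$, and generically finite if $e(d-n-1)\geq n$.
\end{theorem}

Write $M_d$ for the moduli space of $d\geq3$ distinct unordered points of $\PP^1$. Taking $e=1$ answers the question of \cite{HMP} for $k=1$. It also answers the case $k=1$ of \cite[Question 1.2]{Starr}, which asks for the least $n$ that guarantees dominance.

\begin{corollary}\label{cor:lines}
For every smooth $X\subset\PP^n_\CC$ of degree $d\geq3$, the map $\phi_1:\GG(1,n)\dashrightarrow M_d$ is dominant if $d\leq 2n+1$, and generically finite if $d\geq 2n+1$.
\end{corollary}

In algebraic terms, a general binary form of degree $de$ can be written as $f(x_0,\dots,x_n)$, with $f$ any given nonsingular form of degree $d$ and the $x_i$ binary forms of degree $e$, exactly when $de+1\leq(e+1)(n+1)$. For $f=\sum x_i^d$, this is Sylvester's theorem when $e=1$, and a theorem of Lundqvist, Oneto, Reznick and Shapiro \cite[Theorem 2.3]{LORS} in general. The corresponding statement for $\PP^k$ with $k\geq 2$ has exceptions. For instance, the plane sections of the Fermat quartic threefold are sums of five fourth powers, and Clebsch showed that these do not fill the space of ternary quartics; see \cite{AH}.

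Once $\Phi_e$ is generically finite, one can ask for its degree, and whether its image remembers $X$. Patel \cite{Patel} proved that $\phi_1$ is generically injective when $X$ is \emph{general} of degree $d\geq2n+2$. Our second result applies to every smooth hypersurface.

\begin{theorem}\label{thm:torelli}
Let $X,X'\subset\PP^n_\CC$ be smooth hypersurfaces of degree $d$, with $n\geq2$. Assume that either
\begin{enumerate}
\item $e=1$ and $d\geq 3n+1$, or
\item $e\geq2$ and $\lfloor e/2\rfloor(d-n-1)\geq n$.
\end{enumerate}
Let $\iota\in\Mor_e(\PP^1,\PP^n)$ be general. If $\iota'\in\Mor_e(\PP^1,\PP^n)$ satisfies $\iota'^{-1}(X')=\iota^{-1}(X)$ as divisors, then $\iota'=g\circ\iota$ for some $g\in\PGL_{n+1}$ with $g(X)=X'$.
\end{theorem}

\begin{corollary}\label{cor:torelli}
Let $X\subset\PP^n_\CC$ be smooth of degree $d\geq3n+1$, with $n\geq2$, and let $\Aut(X)$ be its projective automorphism group. Then $\phi_1$ maps $\GG(1,n)/\Aut(X)$ birationally onto a subvariety of $M_d$. This subvariety determines $X$, among smooth hypersurfaces in $\PP^n$, up to projective equivalence.
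\end{corollary}

By Corollary \ref{cor:lines}, the image does not determine $X$ when $d\leq2n+1$. We do not know whether Corollary \ref{cor:torelli} holds in the range $2n+2\leq d\leq3n$.

\subsection{Methods}
The approach of \cite{PRT} combines the semistability of $T_{\PP^n}(-\log X)$ with the Grauert--M\"ulich theorem, and the latter is the source of the quadratic term in their bound. We study the fibers of $\Phi_e$ directly. If $X=V(f)$, then a pair of curves with the same section is a single curve on the smooth hypersurface
\[
\{f(x)=f(x')\}\subset\PP^{2n+1}.
\]
This is a geometric form of the second moment argument in the circle method. A failure of maximal rank therefore produces too many rational curves on a smooth hypersurface. We degenerate these curves to chains of lines, in the spirit of the tropical approach to secant varieties \cite{Draisma}, and count chains one link at a time. For Theorem \ref{thm:torelli}, we show that the variety swept out by the curves is a linear space. When $e=1$, this is done by studying its second fundamental form.

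The closest earlier work on families of lines is the recent proof by Yu \cite{Yu} of the Debarre--de Jong conjecture and the Beheshti--Starr bound; see \cite{BR} for previous progress. Yu shows that the lines on a smooth hypersurface of degree $d$ in $\PP^n$ form a variety of dimension at most $\max\{2n-d-3,\,n-3\}$. For $e=1$, Theorem \ref{thm:main} can be deduced from this theorem by the doubling construction. For the remaining results we need a version for pointed lines, and one for distributions other than the tangent distribution. We prove both from scratch in Section \ref{sec:cones}. They imply Yu's bound, for which we claim no credit, and our argument there may overlap with that of \cite{Yu}. The idea of attacking such bounds through a top Chern class goes back to Landsberg and Tommasi \cite{LT}. Our use of log-concavity is in the spirit of \cite{Huh}.

\section{Preliminaries}

\subsection{Notation and conventions}
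We work over $\CC$. Varieties are irreducible, and $\PP(U)$ is the space of lines in a vector space $U$. A form $h$ on $U$ is \emph{nonsingular} if $dh_z\neq0$ for all $z\neq0$. We write $S_e$ for the space of binary forms of degree $e$, and regard $U\otimes S_e$ as the space of homogeneous polynomial maps $\CC^2\to U$ of degree $e$. The group $\GL_2$ acts on it by reparametrization.

The \emph{degree} of a rational map from $\PP^1$ to a Grassmannian $\Gr(a,U)$ of $a$-dimensional subspaces is its degree in the Pl\"ucker embedding. This is minus the degree of the corresponding subbundle of $U\otimes\OO_{\PP^1}$. If the subspace at a general point $p$ has a basis $B_1(p),\dots,B_a(p)$ with $B_i\in U\otimes S_{c_i}$, then the degree is at most $\sum c_i$.

\subsection{The map to moduli}
Let $V=\CC^{n+1}$, and let $f$ be a nonsingular form defining $X\subset\PP(V)$. The map $\Phi_e$ is the projectivization of
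\[
\widehat\Phi_e:V\otimes S_e\to S_{de},\qquad A\mapsto f(A).
\]
So Theorem \ref{thm:main} asserts that the image of $\widehat\Phi_e$ has dimension $\min\{(e+1)(n+1),\,de+1\}$.

\subsection{Log tangent sheaves}
Put $E=T_{\PP^n}(-\log X)$. A local vector field tangent to $X$ has a unique lift through the Euler sequence that annihilates $f$. This gives an exact sequence of vector bundles
\[
0\to E\to V\otimes\OO(1)\xrightarrow{\ df\ }\OO(d)\to0.
\]
If $A\in V\otimes S_e$ defines $\iota\in\Mor_e(\PP^1,\PP^n)$, then pulling back and taking cohomology gives
\begin{equation}\label{eq:ker}
H^0(\iota^*E)=\ker (d\widehat\Phi_e)_A,\qquad H^1(\iota^*E)=\operatorname{coker}(d\widehat\Phi_e)_A.
\end{equation}

\subsection{Families of curves}\label{sub:families}
A \emph{family of curves} of degree $e$ is a $\GL_2$-stable closed subvariety $Z\subset U\otimes S_e$. When $e=1$ and the general member is injective, we call $Z$ a \emph{family of lines}. The cone \emph{swept out} by $Z$ is the closure $\Sigma\subset U$ of $\{A(p):A\in Z\}$. It does not depend on the choice of $p\in\CC^2\setminus\{0\}$.

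Apply generic smoothness to evaluation at one point, and then translate by $\GL_2$. We find that for general $A\in Z$ and general $p$, the point $A(p)$ is a smooth point of $\Sigma$, and
\begin{equation}\label{eq:tangent}
T_{A(p)}\Sigma=\{B(p):B\in T_AZ\}.
\end{equation}

\section{Cones of lines}\label{sec:cones}

In this section, $h$ is a nonsingular form of degree $d\geq2$ on a vector space $U$ of dimension $N$. We prove the following two statements.

\begin{proposition}\label{prop:degree}
Let $Z\subset U\otimes S_1$ be a family of lines sweeping out $\Sigma$. Let $\gamma:\PP(\Sigma)\dashrightarrow\Gr(N-r,U)$ be a rational map such that $dh_z$ vanishes on $\gamma([z])$ for general $z\in\Sigma$. If $\dim Z-\dim\Sigma>r$, then $\gamma$ has degree at least $d-1$ on a general line of $Z$.
\end{proposition}

\begin{proposition}\label{prop:pointed}
Let $P\subset U\times U$ be a closed subvariety such that $h$ vanishes on the span of $x$ and $y$ for all $(x,y)\in P$. If $\dim P>N$, then a general fiber of the first projection of $P$, over its image, has dimension at most $N-d$.
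\end{proposition}

Proposition \ref{prop:degree} comes from comparing a lower bound and an upper bound for one intersection number. For the lower bound we use the Khovanskii--Teissier inequalities \cite[Theorem 1.6.1]{Laz}: if $\xi$ and $H$ are nef classes on a projective variety of dimension $D$, then the numbers $\xi^iH^{D-i}$ form a log-concave sequence.

\begin{lemma}\label{lem:lower}
Let $W$ be a smooth projective variety of dimension $m$, let $\pi:W\to\PP(U)$ be generically finite onto its image, and let $H=c_1(\pi^*\OO(1))$. Let $T\subset U\otimes\OO_W$ be a subbundle annihilated by $\pi^*dh$, with quotient $Q$ of rank $r\leq m$. Then
\[
c_1(Q)H^{m-1}\geq(d-1)H^m.
\]
\end{lemma}

\begin{proof}
Put $n_j=c_j(Q)H^{m-j}$ for $0\leq j\leq r$, so that $n_0>0$. Since $h$ is nonsingular, $dh$ induces a surjection $Q\to\pi^*\OO(d-1)$. Hence $Q^\vee\otimes\pi^*\OO(d-1)$ has a nowhere vanishing section, and its top Chern class is zero. Multiplying that class by $H^{m-r}$ gives
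\begin{equation}\label{eq:alternating}
\sum_{j=0}^r(-1)^j\frac{n_j}{(d-1)^j}=0.
\end{equation}

Let $\PP(T)\subset W\times\PP(U)$ be the bundle of lines in $T$, and let $\xi$ be the hyperplane class of the second factor. The total Segre class of $T$ is $c(Q)$, so $n_j=\xi^{N-r-1+j}H^{m-j}$ on $\PP(T)$. Both $\xi$ and $H$ are nef, so $n_j\geq0$. We also have
\[
n_0n_{j+1}\leq n_1n_j\qquad(0\leq j<r).
\]
Indeed, for ample classes the corresponding numbers are positive and log-concave, so their successive ratios do not increase. The inequality passes to nef classes by continuity.

Suppose that $n_1<(d-1)n_0$. Then the nonnegative sequence $n_j/(d-1)^j$ is nonincreasing, and it decreases strictly at the first step. Its alternating sum is therefore positive, contradicting \eqref{eq:alternating}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $C\subset\PP(U)$ be a variety of dimension $m\geq1$ that is a union of lines through a point $o$. Let $\gamma$ be a rational map from $C$ to a projective space that is regular at $o$ and has degree $\beta$ on a general one of these lines. Then there is a resolution $W\to C$ on which $\gamma$ is a morphism and
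\[
c_1(\gamma^*\OO(1))\,H^{m-1}\leq\beta H^m,
\]
where $H$ is the pullback of the hyperplane class of $\PP(U)$.
\end{lemma}

\begin{proof}
Let $B$ be a resolution of the variety of lines in $C$ through $o$, and let $R\to B$ be the universal line. The map $R\to C$ is birational and contracts a section $B_0$ to $o$. Since $R$ is smooth, $\gamma$ is given on $R$ by a linear system of divisors $D$ whose base locus has codimension at least $2$ and equals the indeterminacy locus of $\gamma$.

The base locus misses $B_0$, and $\gamma$ is constant on $B_0$. So $D$ restricts trivially to $B_0$. The base locus also misses a general fiber of $R\to B$, so $D$ has degree $\beta$ on the fibers. Now $\Pic R=\mathbb ZH\oplus\Pic B$, and $H$ is trivial on $B_0$. It follows that $D\sim\beta H$. On a resolution $W\to R$ of $\gamma$, the class of $\gamma^*\OO(1)$ is therefore $\beta H$ minus an effective divisor. Since $H$ is nef, the lemma follows.
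\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
Identify $U\otimes S_1$ with $U\times U$, and let $\beta$ be the degree of $\gamma$ on a general line of $Z$. Choose a dense open $Z^\circ\subset Z$ consisting of independent pairs $(x,y)$ such that $\gamma$ is regular at $[x]$ and has degree $\beta$ on the line they span.

Fix $(x,y)\in Z^\circ$, and let $\widehat C$ be an irreducible component of $\{y':(x,y')\in Z\}$ containing $y$. Then $\dim\widehat C\geq\dim Z-\dim\Sigma\geq r+1$. Because $Z$ is $\GL_2$-stable, $\widehat C$ lies in $\Sigma$ and is stable under the connected group of maps $y'\mapsto ay'+cx$ with $a\neq0$. Thus $C=\PP(\widehat C)$ has dimension $m\geq r$ and is a union of lines through $[x]$. A general one of these lines comes from $Z^\circ$.

Apply Lemma \ref{lem:upper} to $\gamma|_C$ in the Pl\"ucker embedding. On the resulting variety $W$, let $T$ and $Q$ be the pullbacks of the tautological sub and quotient bundles. The form $dh$ annihilates $T$ on a dense open set, hence everywhere. Together with Lemma \ref{lem:lower}, this gives
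\[
(d-1)H^m\leq c_1(Q)H^{m-1}\leq\beta H^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pointed}]
Let $\varphi$ be the dimension of the general fiber. Identify $(x,y)$ with $sx+ty\in U\otimes S_1$, and let $Z$ be the closure of the $\GL_2$-orbit of $P$. Then $\dim Z>N$. The dependent pairs on whose span $h$ vanishes form a set of dimension at most $N$, so $Z$ is a family of lines. It sweeps out a cone $\Sigma\subset\{h=0\}$ of some dimension $\sigma\leq N-1$.

Let $\gamma$ be the Gauss map $[z]\mapsto T_z\Sigma$, and let $\beta$ be its degree on a general line of $Z$. Here $r=N-\sigma<\dim Z-\sigma$, so $\beta\geq d-1$ by Proposition \ref{prop:degree}.

Every point of $P$ lies on a fiber of local dimension at least $\varphi$. So the Zariski tangent space of $Z$ at such a point contains $t\Pi$, for some subspace $\Pi\subset U$ of dimension $\varphi$. A general $A\in Z$ is a translate of a point of $P$. Hence $T_AZ$ contains $\ell\,\Pi$ for some such $\Pi$ and some nonzero $\ell\in S_1$. By \eqref{eq:tangent}, for general $p$ the space $T_{A(p)}\Sigma$ has a basis consisting of $\varphi$ constant vectors and $\sigma-\varphi$ vectors that are linear in $p$. Therefore
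\[
d-1\leq\beta\leq\sigma-\varphi\leq N-1-\varphi.\qedhere
\]
\end{proof}

\section{Maximal variation}

We first prove the analogue of Theorem \ref{thm:main} for chains of $e$ lines. Define
\[
\Psi=(\psi_0,\dots,\psi_{de}):V^{e+1}\to\CC^{de+1}
\]
by the identities
\[
f(x_{i-1}+tx_i)=\sum_{m=0}^d\psi_{(i-1)d+m}(x_0,\dots,x_e)\,t^m\qquad(1\leq i\leq e).
\]
These are consistent, since each identity that involves $\psi_{id}$ sets it equal to $f(x_i)$.

\begin{proposition}\label{prop:chains}
The image of $\Psi$ has dimension $\min\{(e+1)(n+1),\,de+1\}$.
\end{proposition}

The proof rests on a count of chains of lines whose vertices all move in at least half of the available directions.

\begin{lemma}\label{lem:chains}
Let $h$ be a nonsingular form of degree $d\geq2$ on a vector space $U$ of dimension $N=2\nu$. Let $Z\subset U^{e+1}$ be a closed subvariety such that $h$ vanishes on the span of $z_{i-1}$ and $z_i$ for all $(z_0,\dots,z_e)\in Z$ and $1\leq i\leq e$. If each of the $e+1$ projections $Z\to U$ has image of dimension at least $\nu$, then
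\[
\dim Z\leq\max\{(e+1)\nu,\ (e+1)N-(de+1)\}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the dimension of the image of the $i$th projection. Choose $j$ so that $\sigma=\sigma_j$ is minimal. Then $\nu\leq\sigma\leq N-1$.

For $i\neq j$, let $i'$ be the neighbor of $i$ in the direction of $j$. Let $P_i\subset U\times U$ be the closure of the image of $Z$ under $(z_{i'},z_i)$, and put $\varphi_i=\dim P_i-\sigma_{i'}$. If $\dim P_i\leq N$, then $\varphi_i\leq N-\sigma$. Otherwise $\varphi_i\leq N-d$, by Proposition \ref{prop:pointed}.

The function field of $Z$ is generated by the coordinates of the $z_i$. Adjoin these in order of distance from $j$. Adjoining $z_i$ raises the transcendence degree by at most $\varphi_i$, so
\[
\dim Z\leq\sigma+\sum_{i\neq j}\varphi_i\leq\max\{\sigma+e(N-\sigma),\ \sigma+e(N-d)\}.
\]
The first term is at most $(e+1)\nu$, because $\sigma\geq\nu$. The second is at most $(e+1)N-(de+1)$, because $\sigma\leq N-1$.
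\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chains}]
Put $\nu=n+1$ and $M=(e+1)\nu$, and let $\rho$ be the dimension of the image of $\Psi$. Clearly $\rho\leq\min\{M,de+1\}$. Near a general point of $V^{e+1}$, the map $\Psi$ is a submersion onto a smooth variety of dimension $\rho$. Hence
\[
\{(\mathbf x,\mathbf x')\in V^{e+1}\times V^{e+1}:\Psi(\mathbf x)=\Psi(\mathbf x')\}
\]
has an irreducible component $Z$ of dimension $2M-\rho$ that contains the diagonal.

Let $U=V\oplus V$ and $h(x,x')=f(x)-f(x')$. This form is nonsingular. Regard $Z$ as a subvariety of $U^{e+1}$ by setting $z_i=(x_i,x_i')$. The equation $\Psi(\mathbf x)=\Psi(\mathbf x')$ says exactly that $h$ vanishes on the span of $z_{i-1}$ and $z_i$ for each $i$. Each projection of $Z$ contains the diagonal of $V\oplus V$, which has dimension $\nu$. Lemma \ref{lem:chains} now gives
\[
2M-\rho\leq\max\{M,\ 2M-(de+1)\},
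\]
that is, $\rho\geq\min\{M,de+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify binary forms with polynomials in $t$. Let $F$ be the symmetric $d$-linear form with $F(x,\dots,x)=f(x)$. The coefficient of $t^j$ in $f\bigl(\sum_{i=0}^e\epsilon^{i^2}x_it^i\bigr)$ is
\[
c_j(\epsilon,\mathbf x)=\sum_{i_1+\dots+i_d=j}\epsilon^{\,i_1^2+\dots+i_d^2}\,F(x_{i_1},\dots,x_{i_d}).
\]
By strict convexity, the exponent of $\epsilon$ takes its minimum $w_j$ exactly when the indices differ from each other by at most $1$. If $j=(i-1)d+m$ with $1\leq i\leq e$ and $0\leq m\leq d$, this means that $m$ indices equal $i$ and the others equal $i-1$. The corresponding terms add up to $\epsilon^{w_j}\psi_j(\mathbf x)$.

Thus $\Psi_\epsilon=(\epsilon^{-w_j}c_j)_{0\leq j\leq de}$ depends polynomially on $\epsilon$, and $\Psi_0=\Psi$. For $\epsilon\neq0$, the map $\Psi_\epsilon$ agrees with $\widehat\Phi_e$ up to linear automorphisms of the source and target. The rank of the differential is lower semicontinuous, so the generic rank of $\widehat\Phi_e$ is at least that of $\Psi$. The latter is maximal by Proposition \ref{prop:chains}.
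\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lines}]
The map $\Phi_1$ is $\PGL_2$-equivariant, and reduced divisors of degree $d\geq3$ have finite stabilizers. So the image of $\phi_1$ has dimension $\min\{2n+1,d\}-3$, which equals $\min\{\dim\GG(1,n),\dim M_d\}$.
\end{proof}

By \eqref{eq:ker}, the theorem can be restated in terms of the log tangent bundle.

\begin{corollary}\label{cor:log}
For every smooth $X$ of degree $d\geq 2$ and general $\iota\in\Mor_e(\PP^1,\PP^n)$,
\[
h^0\bigl(\iota^*T_{\PP^n}(-\log X)\bigr)=\max\{0,\ n-e(d-n-1)\}.
\]
\end{corollary}

\begin{remark}
If $X$ is reduced with singular locus of dimension $c$, then a general linear section of $X$ by a $\PP^{n-c-1}$ is smooth. Restricting to curves in this subspace shows that the image of $\Phi_e$ has dimension at least $\min\{(e+1)(n-c)-1,\,de\}$. Equality holds when $X$ is a cone over a smooth hypersurface.
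\end{remark}

\section{Recovering the hypersurface}

We now prove Theorem \ref{thm:torelli}, and we assume its hypotheses throughout. Write $X=V(f)\subset\PP(V)$ and $X'=V(f')\subset\PP(V')$, where $V'$ is a second copy of $V$. Put
\[
\nu=n+1,\qquad U=V\oplus V',\qquad h(x,x')=f(x)-f'(x').
\]
Let $Z$ be an irreducible component of
\begin{equation}\label{eq:fiberproduct}
\{(A,A')\in(V\otimes S_e)\times(V'\otimes S_e):f(A)=f'(A')\}
\end{equation}
that dominates the first factor. Since $\GL_2$ is connected, $Z$ is a family of curves in $U\otimes S_e$. It sweeps out a cone $\Sigma\subset\{h=0\}$. Our goal is the following statement.

\begin{proposition}\label{prop:linear}
The cone $\Sigma$ is the graph of a linear isomorphism $V\to V'$.
\end{proposition}

By Theorem \ref{thm:main}, the maps $\widehat\Phi_e$ for both $f$ and $f'$ are generically finite. The image of $Z$ in $S_{de}$ thus has dimension $(e+1)\nu$, so $Z$ also dominates the second factor. It follows that $\dim Z=(e+1)\nu$, and that both projections of $Z$ are generically \'etale. In particular, $\Sigma$ dominates both $V$ and $V'$, and we may write
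\[
\dim\Sigma=\nu+b,\qquad 0\leq b\leq n.
\]
For general $z\in\Sigma$, the spaces $K_z=T_z\Sigma\cap V$ and $K'_z=T_z\Sigma\cap V'$ have dimension $b$. The main task is to show that $b=0$.

Fix a general point $\widetilde A=(A,A')$ of $Z$, and let $\iota:\PP^1\to\PP(V)$ be the map defined by $A$. Let $\cT\subset U\otimes\OO_{\PP^1}$ be the saturation of the image of $T_{\widetilde A}Z\otimes\OO(-e)$. Let $\cK$ and $\cK'$ be the kernels of the projections from $\cT$ to $V'\otimes\OO$ and to $V\otimes\OO$, respectively. By \eqref{eq:tangent}, the fibers of $\cT$, $\cK$ and $\cK'$ at a general point $p$ are $T_z\Sigma$, $K_z$ and $K'_z$, where $z=\widetilde A(p)$.

\begin{lemma}\label{lem:splitting}
The bundle $\cT(e)$ is globally generated, and $H^0(\cT(e))=T_{\widetilde A}Z$. There is an exact sequence
\begin{equation}\label{eq:KT}
0\to\cK\to\cT\to V'\otimes\OO\to0,
\end{equation}
and $\cK\cong\cK'\cong\OO(-e-1)^{\oplus b}$. Moreover, $\cK(e)\subset\iota^*E$.
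\end{lemma}

\begin{proof}
The bundle $\cT(e)$ on $\PP^1$ is generically generated by global sections. So it is globally generated, and $H^1(\cT(e))=0$. The subspace $T_{\widetilde A}Z\subset H^0(\cT(e))$ maps isomorphically onto $V'\otimes S_e$. This gives \eqref{eq:KT}, and also shows that $H^1(\cK(e))=0$.

Since $dh$ annihilates $\cT$, the form $df$ annihilates $\cK\subset V\otimes\OO$. Hence $\cK(e)\subset\iota^*E$, and $H^0(\cK(e))=0$ by Corollary \ref{cor:log}. It follows that $H^0(\cT(e))=T_{\widetilde A}Z$. Having no cohomology, $\cK(e)$ is isomorphic to $\OO(-1)^{\oplus b}$. The statement for $\cK'$ follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:higher}
If $e\geq2$, then $b=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:splitting}, it suffices to show that $H^0(\iota^*E\otimes\OO_{\PP^1}(1))=0$ for general $\iota$. By Corollary \ref{cor:log}, there are maps $\iota_1:C_1\to\PP^n$ and $\iota_2:C_2\to\PP^n$ from smooth rational curves, of degrees $\lceil e/2\rceil$ and $\lfloor e/2\rfloor$, with $H^0(\iota_1^*E)=H^0(\iota_2^*E)=0$. These are dense open conditions, so we may arrange that both curves pass through one general point of $\PP^n$. Glue them there to get $\iota_0:C_1\cup C_2\to\PP^n$.

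Let $L$ be the line bundle of degree $1$ on $C_1$ and degree $0$ on $C_2$. A section of $\iota_0^*E\otimes L$ vanishes on $C_2$. Its restriction to $C_1$ then vanishes at the node, so it is a section of $\iota_1^*E$, and is zero as well.

Finally, choose a smoothing of $C_1\cup C_2$ to which $L$ and $\iota_0^*\OO(1)$ extend. The map $\iota_0$ extends too, because $H^1(\iota_0^*\OO(1))=0$. The lemma follows by semicontinuity.
\end{proof}

For lines this degeneration is unavailable, and we apply Proposition \ref{prop:degree} instead. Recall that the second fundamental form of $\Sigma$ at a smooth point $z$ is a symmetric bilinear map $\II_z:T_z\Sigma\times T_z\Sigma\to U/T_z\Sigma$. The value $\II_z(v,w)$ is the class of the derivative, in the direction $v$, of any local vector field on $\Sigma$ extending $w$.

\begin{lemma}\label{lem:linecase}
If $e=1$, then $b=0$.
\end{lemma}

\begin{proof}
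Suppose that $b>0$. For general $z\in\Sigma$, define $T_z^+\subset U$ to be the subspace containing $T_z\Sigma$ such that $T^+_z/T_z\Sigma$ is the span of $\II_z(K_z,K'_z)$. Let $q$ be the dimension of this span. The space $T_z^+$ is unchanged when $z$ is scaled, so it defines a rational map $\gamma$ from $\PP(\Sigma)$ to a Grassmannian.

Differentiating the identity $dh|_{T\Sigma}=0$ gives
\[
dh_z(\II_z(v,w))=-\operatorname{Hess}(h)_z(v,w).
\]
Since $h$ is the difference of a form on $V$ and a form on $V'$, the right side is zero for $v\in V$ and $w\in V'$. Thus $dh_z$ vanishes on $T_z^+$. In particular $\nu+b+q\leq2\nu-1$, that is, $q\leq n-b$.

\medskip
\noindent\textbf{Case 1: $q>0$.} We bound the degree of $\gamma$ on the line $\widetilde A$. Given $B,C\in T_{\widetilde A}Z$, choose a holomorphic germ $\theta:(\CC^2,0)\to(Z,\widetilde A)$ whose first partial derivatives are $B$ and $C$. Let $D\in U\otimes S_1$ be its mixed second derivative at $0$. Evaluating $\theta$ at $p$ gives a germ with values in $\Sigma$. So, for general $p$ and $z=\widetilde A(p)$,
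\begin{equation}\label{eq:second}
\II_z(B(p),C(p))\equiv D(p)\pmod{T_z\Sigma}.
\end{equation}

By Lemma \ref{lem:splitting}, the bundles $\cK(2)$ and $\cK'(2)$ are trivial, and their sections lie in
\[
H^0(\cT(2))=S_1\cdot H^0(\cT(1))=S_1\cdot T_{\widetilde A}Z.
\]
Let $\kappa$ and $\kappa'$ be sections of $\cK(2)$ and $\cK'(2)$. By \eqref{eq:second} and bilinearity, $\II_z(\kappa(p),\kappa'(p))$ is represented by the value at $p$ of an element of $U\otimes S_3$. Hence, for general $p$, the space $T_z^+$ is spanned by the fiber of $\cT$ together with $q$ vectors that are cubic in $p$. By \eqref{eq:KT} we have $\deg\cT=-2b$. So the degree of $\gamma$ on the line is at most
\[
2b+3q\leq3n-b<d-1.
\]

On the other hand, $T_z^+$ has codimension $r=\nu-b-q$ in $U$, while $\dim Z-\dim\Sigma=\nu-b>r$. This contradicts Proposition \ref{prop:degree}.

\medskip
\noindent\textbf{Case 2: $q=0$.} Near a general point $z\in\Sigma$, let $w$ be a vector field with values in the distribution $K$, and let $v\in K'_z$. The derivative of $w$ in the direction $v$ lies in $V$, because $w$ takes values in $V$. It also lies in $T_z\Sigma$, because $\II_z(v,w)=0$. So it lies in $K_z$. Since $K'_z$ is the tangent space to the fiber of $\Sigma\to V$, the map $z\mapsto K_z$ is locally constant along the general fiber of this projection. Consequently, the closure $\Gamma\subset\PP(V)\times\Gr(b,V)$ of the set of pairs $([x],K_z)$, for general $z=(x,x')\in\Sigma$, is a variety that is generically finite over $\PP(V)$.

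By Bertini's theorem \cite[Theorem 3.3.1]{Laz}, the preimage in $\Gamma$ of a general line of $\PP(V)$ is irreducible. The line defined by $A$ is general, and $\cK$ gives a section of $\Gamma$ over it. So $\Gamma\to\PP(V)$ is birational, and $\Gamma$ is the graph of a rational map $\gamma_0:\PP(V)\dashrightarrow\Gr(b,V)$. Its values are annihilated by $df$, and its degree on a general line is $-\deg\cK=2b$.

Apply Proposition \ref{prop:degree} to the form $f$, the family $V\otimes S_1$ of all lines, and the map $\gamma_0$. This is allowed because $r=\nu-b<\nu$. We get $2b\geq d-1\geq3n$, contradicting $b\leq n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
By Lemmas \ref{lem:higher} and \ref{lem:linecase}, we have $\dim\Sigma=\nu$ and $\cT\cong V'\otimes\OO$. A trivial subbundle of $U\otimes\OO_{\PP^1}$ is constant. So $T_{\widetilde A(p)}\Sigma$ is the same subspace for all general $p$. It contains each point $\widetilde A(p)$, because $\Sigma$ is a cone.

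The pairs $(\widetilde A(p_0),\widetilde A(p_1))$, for general $\widetilde A$, $p_0$ and $p_1$, project onto a dense subset of $V\times V$. As $\Sigma\times\Sigma$ has dimension $2\nu$, they are dense in $\Sigma\times\Sigma$. Thus $z_1\in T_{z_0}\Sigma$ for general $(z_0,z_1)\in\Sigma\times\Sigma$. Comparing dimensions, $\Sigma=T_{z_0}\Sigma$ is a linear space. It has dimension $\nu$ and dominates both $V$ and $V'$, so it is the graph of an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Lift $\iota$ and $\iota'$ to $A$ and $A'$, and rescale $A'$ so that $f(A)=f'(A')$. Since $A$ is general, it avoids the images of the finitely many components of \eqref{eq:fiberproduct} that do not dominate the first factor. So $(A,A')$ lies on a component $Z$ as above. By Proposition \ref{prop:linear}, the cone swept out by $Z$ is the graph of a linear isomorphism $g:V\to V'$. Hence $A'=g\circ A$. Since $h$ vanishes on the graph, $f=f'\circ g$.
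\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torelli}]
Two lines have isomorphic sections exactly when they admit parametrizations $\iota$ and $\iota'$ with equal pullback divisors. Theorem \ref{thm:torelli} with $X'=X$ therefore shows that the fiber of $\phi_1$ through a general line is its $\Aut(X)$-orbit. This proves the first assertion.

If the images of $\phi_1$ for $X$ and $X'$ have the same closure, then a general line section of $X$ is isomorphic to a line section of $X'$. Theorem \ref{thm:torelli} then gives a projective equivalence between $X$ and $X'$.
\end{proof}

\end{document}
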